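\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{enumitem}

\newtheorem{dfe}{Definition}[section]
\newtheorem{lem}[dfe]{Lemma}
\newtheorem{theo}[dfe]{Theorem}
\newtheorem{pro}[dfe]{Proposition}
\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\gr}{\le_{\mathrm{grlex}}}

\title{Short proofs of multivariate polynomiality for extensions and generalized Johnson schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bannai, Kurihara, Zhao and Zhu defined multivariate $P$- and $Q$-polynomial association schemes by means of monomial orders.
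They proved that every extension of a commutative association scheme has both properties, and that the generalized Johnson schemes are multivariate $P$-polynomial.
We derive these theorems directly from the definition, without a recurrence relation and without computing intersection numbers or Krein numbers.
For extensions, the proof is the expansion of one product.
For generalized Johnson schemes, it is a triangle inequality for single letters, summed over the positions of a word.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

The $P$- and $Q$-polynomial association schemes of Delsarte~\cite{Delsarte} connect algebraic combinatorics with orthogonal polynomials in one variable; standard accounts are Bannai-Ito~\cite{BI} and Brouwer-Cohen-Neumaier~\cite{BCN}.
A version in two variables is due to Bernard-Cramp\'e-Poulain d'Andecy-Vinet-Zaimi~\cite{bi}.
Bannai-Kurihara-Zhao-Zhu~\cite{BKZZ} then gave a definition for any number of variables and any monomial order.
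Their main theorems provide two families with arbitrarily many variables.
The extensions of a commutative scheme of class $m$ are $m$-variate $P$- and $Q$-polynomial \cite[Theorem~4.3]{BKZZ}, and the generalized Johnson schemes of Ceccherini-Silberstein, Scarabotti and Tolli~\cite{CST} are $(m+1)$-variate $P$-polynomial \cite[Theorem~4.5]{BKZZ}.

The proofs in \cite{BKZZ} have two stages.
An induction along the monomial order first converts the definition into a condition on recurrence relations \cite[Propositions~2.15 and~2.16]{BKZZ}.
The recurrences are then worked out.
This takes six kinds of terms for extensions, and a case analysis with twelve families of intersection numbers for generalized Johnson schemes.
Recently, Kurihara~\cite{Kurihara} extended the second theorem from Gelfand pairs to all commutative base schemes, and also proved the $Q$-polynomial property that \cite{BKZZ} had left open.
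His proof of the $P$-polynomial property likewise expands the product of each generator with each adjacency matrix, and then relies on \cite[Proposition~2.15]{BKZZ}.

The work closest in method to ours is that of Bernard-Cramp\'e-Vinet-Zaimi-Zhang~\cite{mdrg}.
They showed that a symmetric scheme is multivariate $P$-polynomial exactly when its labels are the vector-valued distances of an edge-colored graph.
We owe to them the idea of reading a label as a distance.
Their deduction of polynomiality also passes through \cite[Proposition~2.15]{BKZZ}.

This paper has two aims.
\begin{enumerate}[label=$(\roman*)$]
\item We remove the first stage.
We expand monomials in the generators in terms of the basis of the scheme, and the definition follows by inverting one triangular matrix.
\item We remove the computations of the second stage.
The new point concerns the generalized Johnson scheme, where the label of a pair of words turns out to be a sum of costs of single letters.
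If erasing a letter is free and the whole cost of a move is charged to the position that is filled, then the triangle inequality holds at each position separately.
\end{enumerate}

The contents are arranged as follows.
Section~\ref{sec:def} gives the definitions and two short lemmas.
Section~\ref{sec:main} proves the two main theorems, as Theorems~\ref{thm:GHS} and~\ref{thm:GJS}.
The base scheme is only assumed to be commutative, and no result of \cite{BKZZ}, \cite{mdrg} or \cite{Kurihara} is used.
Section~\ref{sec:other} is supplementary.
It checks the known fact that the generalized Johnson scheme is a commutative scheme, and applies the two lemmas to reprove the structural propositions of \cite{BKZZ} and its theorem on attenuated spaces.
Section~\ref{sec:comments} comments on other monomial orders.

\section{Multivariate polynomial association schemes and triangularity}
\label{sec:def}

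\subsection{Association schemes}

Let $X$ be a finite set and $\cR\colon X\times X\to\mathcal I$ a surjection.
Write $A_i$ for the $01$-matrix of the relation $R_i=\cR^{-1}(i)$.
We call $\mathfrak X=(X,\cR)$ a \emph{commutative association scheme} of class $|\mathcal I|-1$ if the set $\{A_i\}$ contains the identity matrix, is closed under transposition, and spans a commutative algebra $\mathfrak A$ over $\C$, the \emph{Bose-Mesner algebra}.

The primitive idempotents $E_j$ form a second basis of $\mathfrak A$, and one of them is $|X|^{-1}J$, where $J$ is the all-ones matrix (see \cite{BI}).
The space $\mathfrak A$ is also a commutative algebra under the entrywise (Hadamard) product, with unit $J$.
We treat two cases together:
\begin{itemize}
\item the \emph{$P$-case}: the basis $\{A_i\}$, with the matrix product;
\item the \emph{$Q$-case}: the basis $\{|X|E_j\}$, with the Hadamard product.
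\end{itemize}

\subsection{Monomial orders and the definition}

Let $\N=\{0,1,2,\ldots\}$.
In $\N^\ell$ we write $o$ for the zero vector, $\epsilon_i$ for the unit vectors, and $|\alpha|=\sum_i\alpha_i$ for the total degree.
A \emph{monomial order} is a total order $\le$ on $\N^\ell$ with least element $o$ such that $\alpha\le\beta$ implies $\alpha+\gamma\le\beta+\gamma$.
In particular, inequalities can be added.
The order $\gr$ compares total degrees first; among vectors of equal total degree, the larger is the one with the larger entry at the leftmost place where they differ.

A \emph{domain} is a finite set $\cD\subset\N^\ell$ that contains every $\epsilon_i$ and is closed under decreasing coordinates.
When the basis is labeled as $\{B_\alpha\}_{\alpha\in\cD}$, we put
\[
\bm B^\gamma=B_{\epsilon_1}^{\gamma_1}\cdots B_{\epsilon_\ell}^{\gamma_\ell}\qquad(\gamma\in\N^\ell),
\]
using the product of the case at hand.

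\begin{dfe}[Definitions~2.7 and~2.8 of \cite{BKZZ}]
\label{df:poly}
The scheme $\mathfrak X$ is \emph{$\ell$-variate $P$-polynomial} (resp.\ \emph{$Q$-polynomial}) on a domain $\cD$ with respect to a monomial order $\le$ if the basis of the $P$-case (resp.\ $Q$-case) has a labeling $\{B_\alpha\}_{\alpha\in\cD}$ such that, for all $\alpha\in\cD$ and all $i$,
\begin{enumerate}[label=$(\mathrm{D}\arabic*)$,leftmargin=3.2em]
\item\label{D1} $B_\alpha=\sum_{\beta\in\cD,\ \beta\le\alpha}v_{\alpha\beta}\bm B^\beta$ for some $v_{\alpha\beta}\in\C$ with $v_{\alpha\alpha}\ne0$;
\item\label{D2} $\bm B^{\alpha+\epsilon_i}\in\Span\{\bm B^\beta\mid\beta\in\cD,\ \beta\le\alpha+\epsilon_i\}$.
\end{enumerate}
\end{dfe}

Condition \ref{D1} forces $B_o$ to be the unit, and we only consider labelings with this property.

\subsection{Triangularity and walks}

\begin{lem}
\label{lem:tri}
Conditions \ref{D1} and \ref{D2} hold if, for every $\gamma\in\N^\ell$,
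\begin{equation}
\label{eq:tri}
\bm B^\gamma=\sum_{\beta\in\cD,\ \beta\le\gamma}c_{\gamma\beta}B_\beta,
\qquad\text{with $c_{\gamma\gamma}\ne0$ when $\gamma\in\cD$.}
\end{equation}
\end{lem}

\begin{proof}
The matrix $(c_{\gamma\beta})_{\gamma,\beta\in\cD}$ is lower triangular with nonzero diagonal, and hence so is its inverse.
This is \ref{D1}.
Substituting \ref{D1} into \eqref{eq:tri} with $\gamma=\alpha+\epsilon_i$ gives \ref{D2}.
\end{proof}

Suppose that the relations are labeled by $\cD$, so that $\cR\colon X\times X\to\cD$ and $\cR(x,x)=o$.
A \emph{$\gamma$-walk} from $x$ to $y$ is a sequence $x=z_0,z_1,\ldots,z_{|\gamma|}=y$ whose first $\gamma_1$ steps $(z_{k-1},z_k)$ have label $\epsilon_1$, whose next $\gamma_2$ steps have label $\epsilon_2$, and so on.
For symmetric schemes, the next lemma is a form of one direction of the main theorem of \cite{mdrg}.

\begin{lem}[cf.\ Section~3 of \cite{mdrg}]
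\label{lem:walk}
The scheme $\mathfrak X$ is $\ell$-variate $P$-polynomial on $\cD$ with respect to $\le$ if, for all $x,y,z\in X$,
\begin{enumerate}[label=$(\mathrm{W}\arabic*)$,leftmargin=3.2em]
\item\label{W1} $\cR(x,z)\le\cR(x,y)+\cR(y,z)$;
\item\label{W2} there is an $\cR(x,y)$-walk from $x$ to $y$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cR(x,y)=\beta$.
The coefficient of $A_\beta$ in $\bm A^\gamma$ is the entry $(\bm A^\gamma)_{xy}$, which counts the $\gamma$-walks from $x$ to $y$.
It vanishes unless $\beta\le\gamma$ by \ref{W1}, and it is positive for $\beta=\gamma$ by \ref{W2}.
Thus Lemma~\ref{lem:tri} applies.
\end{proof}

\section{Proofs of the main theorems}
\label{sec:main}

Fix a commutative association scheme $\mathfrak Y=(Y,\{R_i\}_{i=0}^m)$, with adjacency matrices $A_0=I,A_1,\ldots,A_m$ and primitive idempotents $E_0=|Y|^{-1}J,E_1,\ldots,E_m$.

\subsection{Extensions}
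\label{sec:GHS}

Let $m,n\ge1$.
A sequence $(i_1,\ldots,i_n)\in\{0,\ldots,m\}^n$ has \emph{content} $\alpha\in\N^m$ if each $i\ge1$ occurs in it exactly $\alpha_i$ times.
The contents form the domain
\[
\cD=\{\alpha\in\N^m\mid|\alpha|\le n\}.
\]
The \emph{extension} $\mathcal S^n(\mathfrak Y)$ (see \cite{Delsarte,Godsil}) is the scheme on $Y^n$ whose adjacency matrices and primitive idempotents are
\[
A_\alpha=\sum A_{i_1}\otimes\cdots\otimes A_{i_n},\qquad
E_\alpha=\sum E_{i_1}\otimes\cdots\otimes E_{i_n}\qquad(\alpha\in\cD),
\]
both sums being over the sequences of content $\alpha$.
Indeed, each family is a basis of the symmetric tensors in the $n$-th tensor power of the Bose-Mesner algebra of $\mathfrak Y$, and the $E_\alpha$ are mutually orthogonal idempotents.

\begin{theo}[Theorem~4.3 of \cite{BKZZ}]
\label{thm:GHS}
With respect to $\gr$, the scheme $\mathcal S^n(\mathfrak Y)$ is both $m$-variate $P$-polynomial and $m$-variate $Q$-polynomial on $\cD$.
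\end{theo}

\begin{proof}
Put $b_i=A_i$ in the $P$-case and $b_i=|Y|E_i$ in the $Q$-case.
In both cases $b_0$ is the unit, tensors multiply position by position, and $B_\alpha$ is the sum of the tensors $b_{i_1}\otimes\cdots\otimes b_{i_n}$ of content $\alpha$.
In particular, $B_{\epsilon_i}$ is the sum of the $n$ ways to place one $b_i$ among copies of $b_0$.

The expansion of $\bm B^\gamma$ therefore has one term for each assignment of positions to its $|\gamma|$ factors.
The injective assignments give every tensor of content $\gamma$ exactly $\gamma_1!\cdots\gamma_m!$ times.
Any other assignment occupies fewer than $|\gamma|$ positions, so its term is a combination of tensors whose contents have total degree less than $|\gamma|$.
Since the tensors are linearly independent and $\bm B^\gamma$ is a combination of the $B_\beta$, we get
\begin{equation}
\label{eq:ext}
\bm B^\gamma-\gamma_1!\cdots\gamma_m!\,B_\gamma\in\Span\{B_\beta\mid\beta\in\cD,\ |\beta|<|\gamma|\},
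\end{equation}
where $B_\gamma=0$ if $|\gamma|>n$.
Now apply Lemma~\ref{lem:tri}.
\end{proof}

\begin{Rem}
Sorting terms by coinciding positions is the classical way to expand products of power sums in monomial symmetric functions; see \cite[Chapter~I]{Macdonald}.
\end{Rem}

\subsection{Generalized Johnson schemes}
\label{sec:GJS}

Let $m\ge0$ and $1\le h\le n-1$.
Adjoin a blank $*$ to $Y$, and put $\hat Y=Y\sqcup\{*\}$.
For a word $x\in\hat Y^n$ let $\dom x=\{j\mid x_j\ne*\}$, and let $\Theta_h$ be the set of words with $|\dom x|=h$.
We number the coordinates of $\N^{m+1}$ from $0$ to $m$, so that $\epsilon_0$ is the largest unit vector for $\gr$.
For $x,y\in\Theta_h$, define $\cR(x,y)=(\alpha_0,\ldots,\alpha_m)$ by
\[
\alpha_0=|\dom y\setminus\dom x|,\qquad
\alpha_i=|\{j\mid(x_j,y_j)\in R_i\}|\quad(1\le i\le m).
\]
The \emph{generalized Johnson scheme} is the commutative association scheme $(\Theta_h,\cR)$.
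Its labels form the domain
\begin{equation}
\label{eq:DJ}
\cD=\{\alpha\in\N^{m+1}\mid\alpha_0\le n-h,\ |\alpha|\le h\}.
\end{equation}

\begin{Rem}
In \cite{BKZZ}, the base $\mathfrak Y$ is the scheme of a finite Gelfand pair, words are written as maps $\dom x\to Y$, and the scheme axioms are quoted from \cite{CST}.
We verify the axioms for every $\mathfrak Y$ in Proposition~\ref{prop:scheme}.
The condition $1\le h\le n-1$ says that $\epsilon_0\in\cD$, which Definition~\ref{df:poly} requires.
For $h=n$ the construction gives the extension of Theorem~\ref{thm:GHS}, and for $h=0$ it gives a single point.
\end{Rem}

\begin{theo}[Theorem~4.5 of \cite{BKZZ}; see \cite{Kurihara} for general $\mathfrak Y$]
\label{thm:GJS}
With respect to $\gr$, the scheme $(\Theta_h,\cR)$ is $(m+1)$-variate $P$-polynomial on $\cD$.
\end{theo}

\begin{proof}
We check the conditions of Lemma~\ref{lem:walk}.

\ref{W1}
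We have $\cR(x,y)=\sum_{j=1}^n\rho(x_j,y_j)$, where, for $u,v\in\hat Y$,
\[
\rho(u,v)=
\begin{cases}
o&\text{if $u=v$ or $v=*$,}\\
\epsilon_0&\text{if $u=*$ and $v\in Y$,}\\
\epsilon_i&\text{if $(u,v)\in R_i$ with $i\ge1$.}
\end{cases}
\]
So it is enough to show that
\begin{equation}
\label{eq:letter}
\rho(u,w)\gr\rho(u,v)+\rho(v,w)\qquad(u,v,w\in\hat Y).
\end{equation}
This is trivial if $u=v$, $v=w$ or $w=*$, so exclude these cases.
If $v=*$, the right side is $\epsilon_0$, the largest value of $\rho$.
If $v\ne*$, the right side has total degree $2$, and the left side has total degree at most $1$.

\ref{W2}
Let $\cR(x,y)=\alpha$.
We turn $x$ into $y$ by overwriting its entries with those of $y$.
Match the $\alpha_0$ positions of $\dom x\setminus\dom y$ with the $\alpha_0$ positions of $\dom y\setminus\dom x$, and overwrite one matched pair at a time.
These steps stay in $\Theta_h$ and have label $\epsilon_0$.
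Then, for $i=1,\ldots,m$ in turn, overwrite one at a time the $\alpha_i$ positions $j$ with $(x_j,y_j)\in R_i$.
These steps have label $\epsilon_i$, and we arrive at $y$.
\end{proof}

\section{Supplementary results}
\label{sec:other}

\subsection{The scheme axioms}

The following fact is due to \cite{CST} for Gelfand pairs and to \cite{Kurihara} in general.
The latter paper also notes that the construction is related to exponentiation of coherent configurations.
Our proof combines symmetric tensors, used for extensions in \cite{Godsil}, with Gelfand's anti-automorphism trick.

\begin{pro}
\label{prop:scheme}
The pair $(\Theta_h,\cR)$ is a commutative association scheme, and the image of $\cR$ is \eqref{eq:DJ}.
\end{pro}

\begin{proof}
Partition $\hat Y\times\hat Y$ into the classes $R_0,\ldots,R_m$, $\{(*,*)\}$, $\{*\}\times Y$, $Y\times\{*\}$.
Two words $x,y$ lie in $\Theta_h$ and satisfy $\cR(x,y)=\alpha$ if and only if the numbers of positions $j$ with $(x_j,y_j)$ in these classes are
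\begin{equation}
\label{eq:counts}
h-|\alpha|,\quad\alpha_1,\ \ldots,\ \alpha_m,\quad n-h-\alpha_0,\quad\alpha_0,\quad\alpha_0.
\end{equation}
Hence the image of $\cR$ is \eqref{eq:DJ}, $A_o=I$, and transposition permutes the $A_\alpha$.

Let $\mathfrak C$ be the space of matrices on $\hat Y$ that are constant on each class.
Write its elements as $(M,a,b,c)$, where $M$ is the block on $Y\times Y$ and $a,b,c$ are the values on the last three classes.
The block $M$ lies in the Bose-Mesner algebra of $\mathfrak Y$ and so commutes with $J$.
Thus all its row and column sums equal one number $k_M$.
The product of $(M,a,b,c)$ and $(M',a',b',c')$ is
\[
(MM'+cb'J,\ \ aa'+|Y|bc',\ \ ab'+bk_{M'},\ \ ca'+k_Mc').
\]
So $\mathfrak C$ is an algebra, and since $MM'=M'M$, the map $\sigma$ exchanging $b$ and $c$ reverses products.

The symmetric tensors in $\mathfrak C^{\otimes n}$ that vanish outside $\Theta_h\times\Theta_h$ are closed under multiplication.
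By \eqref{eq:counts}, they are exactly the combinations of the $A_\alpha$, extended by zero.
The last two numbers in \eqref{eq:counts} agree, so $\sigma^{\otimes n}$ fixes this algebra pointwise.
As $\sigma^{\otimes n}$ reverses products, the algebra is commutative.
\end{proof}

\subsection{Recurrence relations and Gr\"obner bases}

We return to a basis $\{B_\alpha\}_{\alpha\in\cD}$ as in Section~\ref{sec:def}, in either case.
The coefficients in (ii) below are intersection numbers in the $P$-case and Krein numbers in the $Q$-case.

\begin{pro}[cf.\ Lemma~2.14 and Propositions~2.15 and~2.16 of \cite{BKZZ}]
\label{prop:TFAE}
The following are equivalent:
\begin{enumerate}[label=$(\roman*)$]
\item \ref{D1} and \ref{D2} hold;
\item for all $\alpha\in\cD$ and all $i$, the product $B_{\epsilon_i}B_\alpha$ involves only $B_\delta$ with $\delta\le\alpha+\epsilon_i$, and it involves $B_{\alpha+\epsilon_i}$ whenever $\alpha+\epsilon_i\in\cD$;
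\item \eqref{eq:tri} holds for every $\gamma\in\N^\ell$.
\end{enumerate}
\end{pro}

\begin{proof}
(i)$\Rightarrow$(ii):
Inverting \ref{D1} gives \eqref{eq:tri} for $\gamma\in\cD$, and then \ref{D2} gives it for $\gamma\in\cD+\epsilon_i$.
Substitute this into $B_{\epsilon_i}B_\alpha=\sum_{\beta\le\alpha}v_{\alpha\beta}\bm B^{\beta+\epsilon_i}$.
No index exceeds $\alpha+\epsilon_i$, and only the term $\beta=\alpha$ can reach it.
That term does reach it if $\alpha+\epsilon_i\in\cD$.

(ii)$\Rightarrow$(iii):
Use induction on $|\gamma|$, starting from $\bm B^o=B_o$.
Apply (ii) to $\bm B^{\gamma+\epsilon_i}=\sum_{\beta\le\gamma}c_{\gamma\beta}B_{\epsilon_i}B_\beta$.
No index exceeds $\gamma+\epsilon_i$.
If $\gamma+\epsilon_i\in\cD$, then $\gamma\in\cD$, and exactly the term $\beta=\gamma$ reaches $\gamma+\epsilon_i$.

(iii)$\Rightarrow$(i) is Lemma~\ref{lem:tri}.
\end{proof}

Assume these conditions.
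Then $\{\bm B^\beta\}_{\beta\in\cD}$ is a basis of $\mathfrak A$, so the coefficients in \ref{D1} are unique, which is \cite[Proposition~2.13]{BKZZ}.
Let $\bm\xi=(\xi_1,\ldots,\xi_\ell)$ be indeterminates.
For each $\delta=\alpha+\epsilon_i\notin\cD$ with $\alpha\in\cD$, condition \ref{D2} gives a polynomial $w_\delta$ with $w_\delta(\bm B)=0$ whose leading term is $\bm\xi^\delta$ and whose other exponents lie in $\cD$.
Let $\cG$ be the set of these polynomials.

\begin{pro}[cf.\ Proposition~2.12 of \cite{BKZZ}]
\label{prop:GB}
The set $\cG$ is a Gr\"obner basis of the ideal $\langle\cG\rangle$, the leading exponents of this ideal form the set $\N^\ell\setminus\cD$, and $\mathfrak A\cong\C[\bm\xi]/\langle\cG\rangle$ as algebras.
\end{pro}

\begin{proof}
Let $K\supset\cG$ be the kernel of the surjection $\C[\bm\xi]\to\mathfrak A$, $f\mapsto f(\bm B)$.
If $f$ has leading exponent $\gamma\in\cD$, then $f(\bm B)$ involves $B_\gamma$ by \eqref{eq:tri}, so $f\notin K$.
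If $\gamma\notin\cD$, go from $o$ to $\gamma$ by adding unit vectors.
The first point $\delta$ outside $\cD$ gives an element $w_\delta\in\cG$ whose leading term divides $\bm\xi^\gamma$.
Hence the leading exponents of $K$ form $\N^\ell\setminus\cD$, and $\cG$ is a Gr\"obner basis of $K$.
A Gr\"obner basis generates its ideal \cite[Chapter~2, \S5]{Cox}, so $K=\langle\cG\rangle$.
\end{proof}

\subsection{Attenuated spaces}

Let $l\ge1$ and $1\le r\le n-1$.
Fix a subspace $W\subset\F_q^{n+l}$ of dimension $l$, and denote images modulo $W$ by a bar.
Let $X$ be the set of $r$-dimensional subspaces $V$ with $V\cap W=0$.
Recall that $\partial(V,V')=r-\dim(V\cap V')$ is a metric on the $r$-dimensional subspaces of any vector space.
For $V,V'\in X$ put $\cR(V,V')=(i,j)$, where
\[
i=\partial(\bar V,\bar V'),\qquad i+j=\partial(V,V').
\]
By Wang-Guo-Li~\cite{WGL}, $(X,\cR)$ is a symmetric association scheme whose set of labels is
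\[
\cD=\{(i,j)\in\N^2\mid i\le n-r,\ j\le l,\ i+j\le r\}.
\]
The conditions on $l$ and $r$ say that $\cD$ contains both unit vectors.

\begin{theo}[Theorem~3.1 of \cite{BKZZ}]
With respect to $\gr$, this scheme is bivariate $P$-polynomial on $\cD$.
\end{theo}

\begin{proof}
The order $\gr$ compares $i+j$ and then $i$.
Each of these satisfies the triangle inequality, so \ref{W1} holds.

Let $\cR(V,V')=(i,j)$.
Extend a basis of $\overline{V\cap V'}$ to one of $\bar V\cap\bar V'$, then to bases of $\bar V$ and $\bar V'$, and lift these to $V$ and $V'$.
We obtain bases $v_1,\ldots,v_r$ and $v'_1,\ldots,v'_r$ such that $v_k=v'_k$ for $k>i+j$, $\bar v_k=\bar v'_k$ for $k>i$, and $\bar v_1,\ldots,\bar v_r,\bar v'_1,\ldots,\bar v'_i$ are independent.
The spaces
\[
V_k=\Span\{v'_1,\ldots,v'_k,v_{k+1},\ldots,v_r\}\qquad(0\le k\le i+j)
\]
lie in $X$ and lead from $V$ to $V'$.
We have $\partial(V_{k-1},V_k)\le1$, with equality because $\partial(V,V')=i+j$.
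Also $\bar V_{k-1}\ne\bar V_k$ exactly when $k\le i$.
So this is an $(i,j)$-walk, and Lemma~\ref{lem:walk} applies.
\end{proof}

\section{Further comments}
\label{sec:comments}

(i) By \eqref{eq:ext}, Theorem~\ref{thm:GHS} holds for every monomial order that compares total degrees first.

\bigskip

\noindent
(ii) The proof of Theorem~\ref{thm:GJS} shows exactly which orders can replace $\gr$.
Let $2\le h\le n-1$, and write $A_iA_j=\sum_kp_{ij}^kA_k$ in $\mathfrak Y$.
The labeling of Subsection~\ref{sec:GJS} is $P$-polynomial for a monomial order $\le$ if and only if, for all $i,j,k\ge1$,
\[
\epsilon_k\le\epsilon_0,\qquad\text{and}\qquad\epsilon_k\le\epsilon_i+\epsilon_j\ \text{ whenever }p_{ij}^k\ne0.
\]

For sufficiency, consider the nontrivial cases of \eqref{eq:letter}.
The first condition settles $v=*$, the second settles $u,v,w\in Y$, and if $u=*$ then $\rho(u,w)=\rho(u,v)$.

For necessity, Proposition~\ref{prop:TFAE} gives \ref{W1} whenever $\cR(x,y)$ is a unit vector.
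Three words that differ in a single position then yield the second condition.
For $(u,v)\in R_k$, the words $(u,*,u)$, $(*,u,u)$, $(v,u,*)$, completed by a common tail, yield $\epsilon_0+\epsilon_k\le2\epsilon_0$, which is the first.

The way in which monomial orders reflect the structure of a scheme is studied in general by Higashitani-Kurihara~\cite{HK}.

\bigskip

\noindent
(iii) Our arguments do not give the values of the intersection numbers or the eigenmatrices.
For the eigenmatrices of the generalized Johnson schemes, and for their $Q$-polynomial property, which is not among the theorems of \cite{BKZZ}, see \cite{Kurihara}.

\end{document}
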